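\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The spectral radius of the genus 2 surface group]
{A lower bound by hand for the spectral radius of the genus 2 surface group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gou\"ezel proved that the simple random walk on the genus $2$ surface
group has spectral radius at least $0.662772$, by a computation with a
matrix of size about nine million. We obtain the stronger bound
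$0.66281$ from one test function, a weighted count of geodesics. The
proof comes down to five linear equations and a few square roots.
Together with Nagnibeda's upper bound, it determines the first five
decimals of the spectral radius.
\end{abstract}

\keywords{spectral radius, random walk, surface groups, geodesics}

\maketitle

\section{Main construction}

Consider a group $\Gamma$ with a finite symmetric generating set $S$.
The Markov operator of its simple random walk is
$Qf(x)=\abs{S}^{-1}\sum_{s\in S}f(xs)$, and the \emph{spectral radius}
of the walk is $\rho=\lim\langle Q^{2n}\delta_e,\delta_e\rangle^{1/2n}$.
Kesten~\cite{kesten} showed that $\rho$ is the norm of $Q$ on
$\ell^2(\Gamma)$, and that $\rho=\sqrt{2d-1}/d$ for the free group on
$d$ generators. No formula is known for the surface group
\begin{equation*}
  \Gamma_2=\langle a_1,b_1,a_2,b_2\mid [a_1,b_1][a_2,b_2]=e\rangle,
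\end{equation*}
where $S$ consists of the four generators and their inverses. We prove
the following estimate.

\begin{thm}
\label{main_thm}
The simple random walk on $\Gamma_2$ satisfies $\rho>0.66281$.
\end{thm}

This contains the main theorem of Gou\"ezel~\cite{gouezel},
$\rho\geq 0.662772$, which is to our knowledge the best previous lower
bound. Before it, counts of closed paths had given $0.6623$ (Bartholdi
and Ceccherini-Silberstein~\cite{bcs}) and $0.662418$
(Bartholdi~\cite{bartholdi}). In the other direction,
Nagnibeda~\cite{nagnibeda} proved that $\rho\leq 0.662816$. Hence
$\rho=0.66281\dotsc$, in agreement with the value $0.662812\dotsc$
suggested in~\cite{gouezel} by a non-rigorous extrapolation.

Like Gou\"ezel, we bound $\rho$ by the Rayleigh quotient
$\langle Qu,u\rangle/\norm{u}^2$ of a function $u$ that is barely
square-summable. His functions have the form $\alpha^{\abs{x}}b_{t(x)}$,
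where $\abs{x}$ is the word length and the type $t(x)$ takes finitely
many values. Cannon's four types give only $0.662477$ in this way. He
therefore refines them to record long final pieces of the geodesics to
$x$, and reaches his bound with $8{,}999{,}902$ types. (The same method
is applied to triangle groups in~\cite{howarth}.) We keep the four
types, but we \emph{multiply} their weights along geodesics and then sum
over the geodesics to $x$. The resulting function takes the whole of
each geodesic into account, and its Rayleigh quotient can still be
computed exactly.

\medskip

The free group on $d$ generators shows how the computation will go. Take
$u(x)=\epsilon v^{\abs{x}}$. When it is finite, the mass
$m=\sum_{x\neq e}u(x)^2$ satisfies
\begin{equation*}
  m=v^2\bigl(2d\epsilon^2+(2d-1)m\bigr),
\end{equation*}
and $\langle Qu,u\rangle=m/(dv)$. Instead of choosing $v$ and computing
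$m$, we prescribe $m=1$ and solve for $v$. As $\epsilon\to0$, we have
$1/v\to\sqrt{2d-1}$, and the Rayleigh quotient tends to Kesten's value.

In general, suppose that the Cayley graph of $\Gamma$ is bipartite. We
orient each edge away from $e$, writing $x\to y$ if $x$ and $y$ are
adjacent and $\abs{y}=\abs{x}+1$. Then $x$ is a \emph{predecessor} of
$y$, and $y$ is a \emph{successor} of $x$. Let $t$ be a map from
$\Gamma\setminus\{e\}$ to a finite set of types. Given $\epsilon>0$ and
a weight $v_k>0$ for each type $k$, define $u$ by induction on the
length:
\begin{equation}
\label{eq:u}
  u(e)=\epsilon,\qquad u(y)=v_{t(y)}\sum_{x\to y}u(x)\quad(y\neq e).
\end{equation}
The \emph{mass} of the type $k$ is $m_k=\sum_{t(y)=k}u(y)^2$.

\begin{prop}
\label{prop:rayleigh}
If all the masses are finite, then
\begin{equation*}
  \rho\geq\frac{2}{\abs{S}}\cdot
  \frac{\sum_k m_k/v_k}{\epsilon^2+\sum_k m_k}.
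\end{equation*}
\end{prop}

\begin{proof}
We have $\norm{u}^2=\epsilon^2+\sum_k m_k$. By~\eqref{eq:u}, for each
type $k$,
\begin{equation}
\label{eq:edges}
  \sum_{\substack{x\to y\\ t(y)=k}}u(x)u(y)
  =\sum_{t(y)=k}\frac{u(y)^2}{v_k}=\frac{m_k}{v_k}.
\end{equation}
Summing over $k$ gives
$\langle Qu,u\rangle=\frac{2}{\abs{S}}\sum_k m_k/v_k$, and
$\langle Qu,u\rangle\leq\rho\norm{u}^2$.
\end{proof}

Theorem~\ref{main_thm} is deduced from this proposition in
Section~\ref{sec:surface}. Section~\ref{sec:geometric} explains the
choice of $u$ and is not used in the proof.

\section{Geometric interpretation}
\label{sec:geometric}

Iterating~\eqref{eq:u} gives
\begin{equation*}
  u(y)=\epsilon\sum_{e\to x_1\to\dotsb\to x_n=y}v_{t(x_1)}\dotsm v_{t(x_n)}.
\end{equation*}
Thus $u$ is the image in $\Gamma$ of a multiplicative function on
Nagnibeda's tree of geodesics (see~\cite[Section~4.1]{howarth}), and the
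masses are weighted counts of pairs of geodesics with the same
endpoints. The generating series of such pairs, counted by length, was
computed for regular tessellations in~\cite{bcs}.
Equations~\eqref{eq:m1}--\eqref{eq:P} below are a version of that count
with one weight for each type.

The function $u$ is designed to make Nagnibeda's upper bound almost an
equality. That bound rests on Gabber's lemma
(see~\cite[Proposition~1]{bcch}), which amounts here to summing over all
edges $x\to y$ the inequality
\begin{equation*}
  2f(x)f(y)\leq w_y f(x)^2+w_y^{-1}f(y)^2,
\end{equation*}
for suitable numbers $w_y>0$. Take $f=u$, and let $w_y$ be $v_{t(y)}$
times the number of predecessors of $y$. If $y$ has one predecessor,
there is equality. If it has two predecessors $x$ and $x'$, the total
loss on the two edges is $v_{t(y)}(u(x)-u(x'))^2$. In $\Gamma_2$, points
with two predecessors are rare, and $u(x)$ is usually close to $u(x')$,
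so one expects very little to be lost.

\section{Application to the surface group}
\label{sec:surface}

\subsection{Cannon's types}

The types we use are due to Cannon; see~\cite{floyd_plotnick}
and~\cite[Section~2]{bcs}. We need to know how they are arranged around
a vertex, so we include a short derivation.

The Cayley graph of $\Gamma_2$ is the dual graph of the tessellation of
the hyperbolic plane by regular octagons with angles $\pi/4$. It is
bipartite, its faces are octagons, and eight of them meet at each
vertex. The tessellation is also generated by the reflections in the
sides of one tile. Hence the same graph is the Cayley graph of the
Coxeter group
\begin{equation*}
  \langle s_i,\ i\in\Z/8\Z\mid s_i^2=(s_is_{i+1})^4=e\rangle,
\end{equation*}
and its faces are the cosets of the subgroups
$\langle s_i,s_{i+1}\rangle$. We use two standard facts on Coxeter
groups~\cite[Sections~4.3 and~4.7]{davis}. First, if $H$ is generated by
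some of the $s_i$, each left coset of $H$ has a unique shortest element
$x$, and $\abs{xh}=\abs{x}+\abs{h}$ for all $h\in H$. Second, for any
$x$, the generators $s$ with $\abs{xs}<\abs{x}$ generate a finite group.
Since two non-consecutive generators generate an infinite group, these
facts mean the following.
\begin{itemize}
\item The boundary of each octagon consists of two oriented paths of
  length $4$, its \emph{sides}, going from a vertex called its
  \emph{bottom} to the opposite vertex, its \emph{top}.
\item A vertex $y\neq e$ has either one incoming edge, or two incoming
  edges that are consecutive around $y$. In the first case $y$ is not a
  top, and in the second it is the top of exactly one octagon.
\end{itemize}

Number the edges on each side of each octagon $1,2,3,4$, starting from
the bottom. Every edge gets two numbers, one from each octagon
containing it. One of the two is always $1$. Indeed, an edge $x\to y$ is
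next to another outgoing edge at $x$, and $x$ is the bottom of the
octagon between them. The \emph{type} $t(y)$ of $y\neq e$ is the larger
of the two numbers of an edge entering $y$. It is $4$ if $y$ has two
predecessors (for either choice of edge), and at most $3$ if $y$ has
one.

\begin{lem}
\label{lem:types}
The last three vertices on each side of an octagon have types $2,3,4$.
The successors of a vertex $x$, listed around $x$ in a suitable
direction, have types
\begin{equation*}
  \begin{array}{ll}
  1,1,1,1,1,1,1,1 &\quad\text{if } x=e,\\
  2,1,1,1,1,1,k+1 &\quad\text{if } t(x)=k\leq3,\\
  2,1,1,1,1,2     &\quad\text{if } t(x)=4.
  \end{array}
\end{equation*}
\end{lem}

\begin{proof}
The first claim holds because an edge numbered $j\geq2$ in one octagon
is numbered $1$ in the other. For the second, consider the octagons at
$x$. One that lies between two outgoing edges numbers both of them $1$.
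One that lies between an incoming and an outgoing edge numbers them $j$
and $j+1$, for some $j$. There is no such octagon if $x=e$, and there
are two otherwise. If $t(x)=k\leq3$, the two values of $j$ are $1$ and
$k$. If $t(x)=4$, both incoming edges are numbered $4$ in the octagon
between them, so both values of $j$ are $1$.
\end{proof}

\subsection{Computing the masses}

Define $u$ by~\eqref{eq:u}, using these four types. Besides the masses,
we need one more quantity,
\begin{equation*}
  P=\sum_{\text{octagons}}u(y)u(y'),
\end{equation*}
where $y$ and $y'$ are the two neighbors of the bottom in the octagon
(Figure~\ref{fig:octagon}).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth]
  \node (x)  at (0,0)      {$x$};
  \node (a1) at (1.2,0.7)  {$y$};
  \node (a2) at (2.7,0.95) {$y_2$};
  \node (a3) at (4.2,0.7)  {$y_3$};
  \node (b1) at (1.2,-0.7) {$y'$};
  \node (b2) at (2.7,-0.95){$y'_2$};
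  \node (b3) at (4.2,-0.7) {$y'_3$};
  \node (z)  at (5.4,0)    {$z$};
  \foreach \p/\q in {x/a1,a1/a2,a2/a3,a3/z,x/b1,b1/b2,b2/b3,b3/z}
    \draw[->] (\p) -- (\q);
\end{tikzpicture}
\caption{An octagon with bottom $x$ and top $z$. The points $y_k$ and
$y'_k$ have type $k$, and $z$ has type $4$.}
\label{fig:octagon}
\end{figure}

\begin{prop}
\label{prop:masses}
Let $\epsilon,v_1,\dotsc,v_4>0$. Suppose that the linear system
\begin{align}
  m_1&=v_1^2\,(8\epsilon^2+5m_1+5m_2+5m_3+4m_4),\label{eq:m1}\\
  m_2&=v_2^2\,(2m_1+m_2+m_3+2m_4),\label{eq:m2}\\
  m_3&=v_3^2\,m_2,\label{eq:m3}\\
  m_4&=v_4^2\,(m_3+2v_2^2v_3^2P),\label{eq:m4}\\
  P&=v_1^2\,(8\epsilon^2+4m_1+4m_2+4m_3+3m_4)
     +v_1\Bigl(\frac{m_2}{v_2}+\frac{m_3}{v_3}+\frac{m_4}{v_4}\Bigr)
     \label{eq:P}
\end{align}
has a solution $\xi$ in $(0,\infty)^5$. Then the sums
$m_1,\dotsc,m_4,P$ attached to $u$ are finite, and they are the
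coordinates of $\xi$.
\end{prop}

\begin{proof}
We first check that these five sums, as elements of $[0,\infty]$,
satisfy the system. A point $y$ of type $k\leq3$ has a single
predecessor $x$, and $u(y)^2=v_k^2u(x)^2$. Counting successors with
Lemma~\ref{lem:types} gives \eqref{eq:m1}--\eqref{eq:m3}.

A point $z$ of type $4$ is the top of one octagon. In the notation of
Figure~\ref{fig:octagon}, we have $u(y_3)=v_2v_3u(y)$ and
$u(y'_3)=v_2v_3u(y')$, so
\begin{equation*}
  u(z)^2=v_4^2\bigl(u(y_3)^2+u(y'_3)^2+2v_2^2v_3^2\,u(y)u(y')\bigr).
\end{equation*}
Each point of type $3$ has exactly one successor of type $4$. Summing
over $z$ therefore gives~\eqref{eq:m4}.

The octagons with bottom $x$ correspond to the pairs of successors of
$x$ that are consecutive around $x$. By Lemma~\ref{lem:types}, the
number of pairs with both points of type $1$ is $8$ if $x=e$, is $4$ if
$t(x)\leq3$, and is $3$ if $t(x)=4$. Each contributes $v_1^2u(x)^2$ to
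$P$, which gives the first term of~\eqref{eq:P}. The remaining pairs
correspond bijectively to the edges $x\to y$ with $t(y)\geq2$, the other
point of the pair being of type $1$. Each contributes $v_1u(x)u(y)$, and
by~\eqref{eq:edges} they add up to the second term.

We now prove finiteness. Write the system as $\xi=K\xi+c$. The matrix
$K$ is nonnegative and irreducible, and $c$ is nonnegative and nonzero.
Let $r$ be the spectral radius of $K$, and $\ell$ a positive left
eigenvector for $r$, given by the Perron--Frobenius theorem. Then
$(1-r)\,\ell\cdot\xi=\ell\cdot c>0$, so $r<1$ and
$(I-K)^{-1}=\sum_j K^j$ is nonnegative.

Let $\xi_n$ be the vector of the five sums, with $u$ replaced by $0$
outside the ball of radius $n$. In the counts above, the terms
on the left involving only points of this ball are expressed through
points of the same ball. Hence $\xi_n\leq K\xi_n+c$ coordinatewise, and
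so $\xi_n\leq(I-K)^{-1}c=\xi$. Letting $n\to\infty$ shows that the five
sums are finite. They solve the system, whose only solution is $\xi$.
\end{proof}

\subsection{Choosing the masses}

As in the free group, we prescribe the masses and solve for the weights.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Take
\begin{equation*}
  (m_1,m_2,m_3,m_4)=(0.701,\ 0.247,\ 0.043,\ 0.009),
\end{equation*}
whose sum is $1$. For any $\epsilon\geq0$,
equations~\eqref{eq:m1}--\eqref{eq:m3} determine $v_1,v_2,v_3>0$.
Substituting~\eqref{eq:P} in~\eqref{eq:m4} gives an equation
$m_4=\alpha v_4^2+\beta v_4$ with $\alpha,\beta>0$. This determines
$v_4>0$, and then $P>0$. All these numbers depend continuously on
$\epsilon\geq0$, and so does $E=\sum_k m_k/v_k$. For $\epsilon>0$,
Propositions~\ref{prop:masses} and~\ref{prop:rayleigh} give
$4\rho\geq E/(1+\epsilon^2)$. Letting $\epsilon\to0$, we obtain
$4\rho\geq E$, where from now on everything is evaluated at
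$\epsilon=0$.

Equations~\eqref{eq:m1}--\eqref{eq:m3} read
\begin{equation*}
  v_1^2=\frac{0.701}{4.991},\qquad
  v_2^2=\frac{0.247}{1.71},\qquad
  v_3^2=\frac{0.043}{0.247}.
\end{equation*}
Then~\eqref{eq:m4} gives $(m_4/v_4)^2=0.009\cdot0.043\,(1+2P/1.71)$, so
\begin{equation*}
  E=\sqrt{3.498691}+\sqrt{0.42237}+\sqrt{0.010621}
    +\sqrt{0.000387\,(1+P/0.855)}.
\end{equation*}
The first three roots exceed $1.870478$, $0.649899$ and $0.103058$
respectively. Hence
\begin{equation}
\label{eq:EP}
  E>2.623435+\sqrt{0.000387\,(1+P/0.855)}.
\end{equation}
On the other hand, since $m_1=4.991\,v_1^2$, equation~\eqref{eq:P} reads
$P=3.991\,v_1^2+v_1(E-m_1/v_1)=v_1E-v_1^2$. As
$0.37477^2<v_1^2<0.140453$, this gives
\begin{equation}
\label{eq:PE}
  P>0.37477\,E-0.140453.
\end{equation}

We apply these two inequalities twice. From $E>2.62$ we get $P>0.841$,
so the root in~\eqref{eq:EP} exceeds $0.0277$, and $E>2.6511$. This
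already gives Gou\"ezel's bound, since $4\cdot0.662772=2.651088$. From
$E>2.651$ we now get $P>0.85306$, so
\begin{equation*}
  0.000387\,(1+P/0.855)>0.00077312>0.027805^2.
\end{equation*}
Therefore $4\rho\geq E>2.623435+0.027805=2.65124=4\cdot0.66281$.
\end{proof}

\begin{rmk}
Any four positive masses give a lower bound in the same way. Ours were
found by replacing~\eqref{eq:m4} with $m_4=2v_4^2m_3$, which amounts to
ignoring the loss described in Section~\ref{sec:geometric}, maximizing
$E$ numerically, and rounding to three decimals.
\end{rmk}

\begin{thebibliography}{BCCH97}

\bibitem[Bar04]{bartholdi}
L.~Bartholdi, \emph{Cactus trees and lower bounds on the spectral radius
of vertex-transitive graphs}, Random walks and geometry, de Gruyter,
Berlin, 2004, 349--361; arXiv:math/0112108.

\bibitem[BCCH97]{bcch}
L.~Bartholdi, S.~Cantat, T.~Ceccherini-Silberstein and P.~de~la~Harpe,
\emph{Estimates for simple random walks on fundamental groups of
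surfaces}, Colloq. Math. \textbf{72} (1997), 173--193.

\bibitem[BC02]{bcs}
L.~Bartholdi and T.~Ceccherini-Silberstein, \emph{Growth series and
random walks on some hyperbolic graphs}, Monatsh. Math. \textbf{136}
(2002), 181--202.

\bibitem[Dav08]{davis}
M.~W. Davis, \emph{The geometry and topology of Coxeter groups},
Princeton University Press, 2008.

\bibitem[FP87]{floyd_plotnick}
W.~J. Floyd and S.~P. Plotnick, \emph{Growth functions on Fuchsian
groups and the Euler characteristic}, Invent. Math. \textbf{88} (1987),
1--29.

\bibitem[Gou15]{gouezel}
S.~Gou\"ezel, \emph{A numerical lower bound for the spectral radius of
random walks on surface groups}, Combin. Probab. Comput. \textbf{24}
(2015), 838--856; arXiv:1310.4265.

\bibitem[HN25]{howarth}
M.~Howarth and T.~Nagnibeda, \emph{Cone types and spectral radius of
hyperbolic triangle groups and hyperbolic tessellations}, Groups Geom.
Dyn. \textbf{19} (2025), 477--493.

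\bibitem[Kes59]{kesten}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math.
Soc. \textbf{92} (1959), 336--354.

\bibitem[Nag97]{nagnibeda}
T.~Nagnibeda, \emph{An upper bound for the spectral radius of a random
walk on surface groups}, Zap. Nauchn. Sem. POMI \textbf{240} (1997),
154--165.

\end{thebibliography}

\end{document}
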